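\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the motherbody theorem for symmetric point charges on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equal charges at the vertices of a regular polygon on the sphere confine a free charge to a region called the droplet. Criado del Rey and Kuijlaars showed that the droplet and a motherbody for it are obtained from a vector equilibrium problem. We give a short proof of their theorem that needs no prior knowledge of the support of the minimizer or of the topology of the droplet. The main step is that one explicit function attains its global minimum along the whole boundary of the droplet. The classification of the phases is recovered afterwards.
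\end{abstract}

\section{Introduction}

\subsection{Droplet and motherbody}

Put $n=r+1$ charges of size $a>0$ at equal distances along a circle of latitude of the unit sphere, and let a free unit charge come to equilibrium under logarithmic repulsion. It spreads uniformly over a closed set, the \emph{droplet}. A \emph{motherbody} is a probability measure on a system of curves whose potential, after adding a constant, dominates that of the free charge and agrees with it off the droplet.

We work in the plane and write $U^\mu(z)=-\int\log|z-x|\,d\mu(x)$. Stereographic projection takes the fixed charges to the solutions of $z^n=-q^{-1}$, for some $q>0$. With $t=1/(1+na)$, the external field becomes
\[
\frac1{2t}\log(1+|z|^2)-\frac{1-t}{nt}\log|z^n+q^{-1}|.
\]

\subsection{Earlier work}

For small charges the droplet is the complement of disjoint caps \cite{BDSW}, and in general its complement is described by quadrature domains \cite{LD}. Motherbodies for two charges were found in \cite{CK1} (equal charges) and \cite{BFKL} (unequal charges).

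For $r\ge2$ the problem was solved by Criado del Rey and Kuijlaars \cite[Theorem 2.11]{CK2}, by means of a vector equilibrium problem. Their proof first determines the support of the minimizer, using iterated balayage and a Muttalib--Borodin energy. It then locates the critical points of a function on a Riemann surface of genus zero or one. When the droplet has two components, an identity for periods shows that their equilibrium constants agree. Finally, the variational inequalities are obtained by differentiating in $t$ and integrating back.

\subsection{Outline of the argument}

The proof below does without these four stages. An inner variation of the energy gives an algebraic equation directly. This equation is quadratic in $z$, and we use little more than the product of its two roots. Together with a tangent line inequality, it shows that a certain function $H$ is minimal on the boundary of the candidate droplet. Outside the droplet this is the equilibrium inequality, and inside it is the motherbody inequality. Monotonicity in $t$ is not needed for this, and is proved separately by counting mass.

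Several ingredients have earlier sources. The algebraic equation appears in \cite[proof of Theorem 2.8(f)]{CK2}, where it is deduced from the Riemann surface, and the involution exchanging its two roots is behind \cite[Lemma 5.4]{CK2}. Deriving such equations from variations of the energy and symmetric functions is a known method; see \cite{BB,DKM,MS}. The gluing in Section \ref{sec:glue} is the usual obstacle problem viewpoint, as in \cite{HM}. The mass count is an $L^1$ contraction argument in the spirit of \cite{BS}. It rests on a classical theorem of de la Vall\'ee Poussin, which is applied to a related model in \cite{KKL}. Apart from that theorem and textbook facts, we quote only the existence and uniqueness of the minimizer \cite{HK}.

\section{Statement of results}

Throughout, $r\ge2$, $n=r+1$, $q>0$ and $0<t<1$. We abbreviate $p=q^{-1}$ and $b=(-1)^rq$. The vector equilibrium problem and the objects $U$, $\Omega$, $\mu_\Omega$, $\mu^*$ are those of \cite{CK2}.

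\subsection{Vector equilibrium problem}

Let $I(\mu,\nu)=\int U^\mu d\nu$, $I(\mu)=I(\mu,\mu)$ and $\Delta_j=(-1)^{j-1}[0,\infty)$. Fix
\[
\mu_0=\Big(1-\frac1t\Big)\delta_{-p},\qquad \mu_n=\Big(1+\frac rt\Big)\delta_b .
\]

\begin{definition}
The vector $(\mu_1,\dots,\mu_r)$ is the minimizer of
\begin{equation}\label{eq:energy}
\sum_{j=1}^r I(\mu_j)-\sum_{j=0}^r I(\mu_j,\mu_{j+1})
\end{equation}
among positive measures $\mu_j$ on $\Delta_j$ of mass $1+(j-1)/t$. We put $\Sigma=\supp\mu_1$.
\end{definition}

Since the masses are in arithmetic progression, \eqref{eq:energy} changes only by a constant if $|x-y|$ is replaced by the chordal distance $|x-y|/\sqrt{(1+x^2)(1+y^2)}$. As in \cite{HK}, this defines the functional for measures with heavy tails. In chordal form the fields of $\mu_0$ and $\mu_n$ are bounded and continuous on $\Delta_1$ and $\Delta_r$, and the interaction matrix is positive definite. Under these conditions there is a unique minimizer, and its components have finite chordal energy \cite[Corollary 2.7]{HK}. In particular they have no atoms.

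\subsection{The subset $U$}

Let $m=t\mu_1+(1-t)\delta_{-p}$, a probability measure, and put
\[
\zeta(z)=\int\frac{z}{z-x}\,dm(x),\qquad
U=\overline{\{z\in\C\setminus\R:\ \Im z\cdot\Im\zeta(z)<0\}},
\]
with closure in $\C$. In the notation of \cite{CK2}, $\zeta=z\Phi^{(1)}$. For $\rho\ge0$ let
\[
Q(\rho)=\frac n2\log(1+\rho^{2/n}),\qquad \kappa(\rho)=\frac{\rho^{2/n}}{1+\rho^{2/n}} .
\]
Thus $Q$ is a convex function of $\log\rho$ with slope $\kappa$. Finally, let
\[
u=-U^m,\qquad H(z)=Q(|z|)-u(z).
\]
Part (c) of the next theorem is the heart of our proof.

\begin{theorem}\label{thm:U}
\begin{enumerate}
\item[\rm(a)] $\Sigma\subset U$ and $-p\notin U$.
\item[\rm(b)] $\partial U$ has zero area, and $\zeta(z)=\kappa(|z|)$ for $z\in\partial U\setminus\R$.
\item[\rm(c)] $\partial U\cap\R$ is countable, and $H$ attains its minimum over $\C$ at every point of $\partial U$.
\end{enumerate}
\end{theorem}

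\subsection{The symmetric domain $\Omega$}

With $dA$ denoting area measure, let
\[
\Omega=\{z\in\C: z^n\in U\},\qquad
d\mu_\Omega=\frac{\mathbf 1_\Omega(z)\,dA(z)}{\pi t(1+|z|^2)^2}.
\]
Let $\mu^*$ be the measure on the star $\{z:z^n\ge0\}$ that has $n$-fold rotational symmetry and is carried to $\mu_1$ by $z\mapsto z^n$. The main theorem identifies $\Omega$ as the projected droplet and $\mu^*$ as a motherbody. It is \cite[Theorem 2.11]{CK2}, where it is stated for $q<1$.

\begin{theorem}[Criado del Rey and Kuijlaars]\label{thm:main}
\begin{enumerate}
\item[\rm(a)] $\mu_\Omega$ and $\mu^*$ are probability measures.
\item[\rm(b)] $\Omega$, $t\mu_\Omega$ and $t\mu^*$ increase with $t\in(0,1)$.
\item[\rm(c)] For some constant $c_1$, which is $0$ if $\Omega$ is unbounded,
\begin{equation}\label{eq:c}
U^{\mu_\Omega}(z)-\frac{1-t}{nt}\log|z^n+q^{-1}|+\frac1{2t}\log(1+|z|^2)\ge c_1
\end{equation}
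on $\C$, with equality on $\Omega$.
\item[\rm(d)] For some constant $c_2$, which is $0$ if $\Omega$ is bounded, $U^{\mu_\Omega}-U^{\mu^*}\le c_2$ on $\C$, with equality on $\C\setminus\Omega$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:U} and \ref{thm:main} are proved in Sections \ref{sec:U} and \ref{sec:main}.

\subsection{The phases}

The remaining assertions of \cite[Theorems 2.3 and 2.8]{CK2} play no part in those proofs. For completeness we derive them in Section \ref{sec:phases}.

\begin{theorem}[Criado del Rey and Kuijlaars]\label{thm:phases}
\begin{enumerate}
\item[\rm(a)] $\Sigma$ is $[0,x_1]$, $[x_2,\infty)$, $[0,x_1]\cup[x_2,\infty)$ or $[0,\infty)$, where $0<x_1<x_2<\infty$. The density of $\mu_1$ is real analytic inside $\Sigma$ and vanishes like a square root at the endpoints $x_1,x_2$.
\item[\rm(b)] If $0\in\Sigma$, the density is $c_0x^{-r/n}(1+O(x^{1/n}))$ as $x\to0$. If $\Sigma$ is unbounded, it is $c_\infty x^{-(r+2)/n}(1+O(x^{-1/n}))$ as $x\to\infty$. Here $c_0,c_\infty>0$.
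\item[\rm(c)] If $q<1$, then $0\in\Sigma$.
\item[\rm(d)] If $\Sigma=[0,x_1]$, then $U$ is bounded and simply connected. If $\Sigma$ consists of two intervals, then $U$ has a bounded and an unbounded component, each containing one of them, and $\C\setminus U$ is bounded and doubly connected. If $\Sigma=[0,\infty)$, then $U$ is connected and $\C\setminus U$ is bounded and simply connected. In each case $\zeta(z)=\kappa(|z|)$ on all of $\partial U$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:U}}\label{sec:U}

\subsection{An algebraic equation}

Put $m_j=t\mu_j$, which has mass $t+j-1$. For $z\notin\R$ let
\[
F_j(z)=\int\frac{dm_j(x)}{z-x}\quad(0\le j\le n),\qquad
\zeta_j=z(F_j-F_{j-1})\quad(1\le j\le n).
\]
Then $\zeta_1=\zeta$. For $1\le j\le r$ the measure $m_j$ minimizes $I(\nu)-I(\nu,\sigma_j)$ among measures on $\Delta_j$ of the same mass. Here $\sigma_j=m_{j-1}+m_{j+1}$ lives on $-\Delta_j$ and has twice that mass.

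\begin{lemma}\label{lem:pair}
For $1\le j\le r$, the functions $\zeta_j+\zeta_{j+1}$ and $\zeta_j\zeta_{j+1}$ extend holomorphically to $\C\setminus(-\Delta_j)$.
\end{lemma}

\begin{proof}
The sum is $z(F_{j+1}-F_{j-1})$. For the product, let $\varphi$ be a real Lipschitz function with $\varphi(0)=0$. For small real $\varepsilon$ the map $x\mapsto x+\varepsilon\varphi(x)$ preserves $\Delta_j$. Push $m_j$ forward by it and differentiate the energy at $\varepsilon=0$. The chordal weights cancel, and we get
\[
\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,dm_j(x)\,dm_j(y)=\iint\frac{\varphi(x)}{x-y}\,dm_j(x)\,d\sigma_j(y).
\]
Differentiation is allowed because both integrands are bounded; on the right, $|x-y|=|x|+|y|$. By linearity we may take $\varphi(x)=x/(z-x)$ with $z\notin\R$. The left side is then $zF_j(z)^2$. Since
\[
\frac z{(z-x)(z-y)}=\frac{x}{(z-x)(x-y)}+\frac{y}{(z-y)(y-x)},
\]
we obtain
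\[
zF_j\,(F_{j-1}+F_{j+1}-F_j)=\iint\frac{y}{y-x}\,\frac{dm_j(x)\,d\sigma_j(y)}{z-y}.
\]
This is holomorphic off $-\Delta_j$. Multiplying by $z$ and subtracting $z^2F_{j-1}F_{j+1}$ gives $\zeta_j\zeta_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:curve}
There is a polynomial $P$ such that
\begin{equation}\label{eq:curve}
(z+p)(z-b)\prod_{j=1}^n(\zeta_j(z)-\lambda)=(1-\lambda)^nz^2-P(\lambda)z+\lambda^n .
\end{equation}
For fixed $\lambda$, the zeros of $\zeta-\lambda$ in $\C\setminus[0,\infty)$ and the zeros of $(\zeta_1-\lambda)(\zeta_2-\lambda)$ in $(0,\infty)$ are roots of this quadratic, with at least the same multiplicity.
\end{proposition}

\begin{proof}
Fix $\lambda$ and let $f=\prod_j(\zeta_j-\lambda)$. Near $(0,\infty)$ group the factors as $(1,2),(3,4),\dots$, and near $(-\infty,0)$ as $(1),(2,3),\dots$. The pairs are holomorphic by Lemma \ref{lem:pair}. An unpaired first or last factor is holomorphic there too, except for a simple pole at $-p$ or $b$, respectively. So the left side of \eqref{eq:curve} is holomorphic in $\C\setminus\{0\}$ and vanishes at the stated zeros, to at least the same order.

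We have $|f(\rho e^{i\theta})|\le C|\sin\theta|^{-n}$. Hence
\[
f(z)\,(1-4z^2/\rho^2)^n\,(1-z^2/(4\rho^2))^n
\]
is bounded on the circles $|z|=\rho/2$ and $|z|=2\rho$, uniformly in $\rho$. For small and for large $\rho$, the maximum principle then bounds $f$ uniformly on $|z|=\rho$. Thus the singularities of $f$ at $0$ and $\infty$ are removable.

Along the imaginary axis, dominated convergence gives $\zeta_j\to0$ at $0$ and $\zeta_j\to1$ at $\infty$. Since $-pb=(-1)^n$, the left side of \eqref{eq:curve} is a quadratic with the stated outer coefficients. It is also a polynomial in $\lambda$, and hence so is $P$.
\end{proof}

By Vieta's formula, if $0<\lambda<1$ and $z,\tilde z$ are the two roots of the quadratic, then $z\tilde z=(\lambda/(1-\lambda))^n$. Equivalently,
\begin{equation}\label{eq:vieta}
\lambda=\kappa\big(\sqrt{z\tilde z}\,\big).
\end{equation}

\subsection{Densities and variational conditions}

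Near $0$ and $\infty$ the $\zeta_j$ are roots of a monic polynomial with bounded coefficients, so they are bounded. Taking $\lambda=\zeta_j(z)$ in \eqref{eq:curve} now gives
\begin{equation}\label{eq:ends}
\zeta_j=O(|z|^{1/n})\quad(z\to0),\qquad \zeta_j=1+O(|z|^{-1/n})\quad(z\to\infty).
\end{equation}

By Lemma \ref{lem:pair}, $R_j=(\zeta_{j+1}-\zeta_j)^2$ is holomorphic near $\Delta_j\setminus\{0\}$, and it is real on that set. Its square root $z(F_{j-1}+F_{j+1}-2F_j)$ therefore has continuous boundary values, and Stieltjes inversion yields
\begin{equation}\label{eq:density}
\frac{dm_j}{dx}=\frac{\sqrt{\max(-R_j(x),0)}}{2\pi|x|},\qquad x\in\Delta_j\setminus\{0\}.
\end{equation}
By \eqref{eq:ends}, the density of $\mu^*$ with respect to arc length is at most $C/(1+|z|^2)$. So $U^{\mu^*}(z)=\frac1nU^{\mu_1}(z^n)$ is finite and continuous, and $H$ is continuous off $-p$.

Let $L^\nu(z)=\int\log\big(|z-x|/\sqrt{1+x^2}\big)\,d\nu(x)$. The Euler--Lagrange conditions for $m_j$ say that, for some constant $\ell_j$,
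\begin{equation}\label{eq:EL}
D_j:=L^{\sigma_j}-2L^{m_j}-\ell_j\ \
\begin{cases}\ge0&\text{on }\Delta_j\setminus\{0\},\\ =0&\text{on }\supp m_j\setminus\{0\}.\end{cases}
\end{equation}
Indeed, comparing $m_j$ with $(1-\varepsilon)m_j+\varepsilon\nu$ gives the inequality quasi-everywhere and the equality $m_j$-almost everywhere, and $D_j$ is continuous on $\Delta_j\setminus\{0\}$ by \eqref{eq:density}.

We call a component of $(0,\infty)\setminus\Sigma$ a \emph{gap}. By \eqref{eq:density}, $R_1\not\equiv0$ and $\Sigma$ is the closure of $\{x>0:R_1(x)<0\}$. Endpoints of gaps in $(0,\infty)$ are therefore zeros of $R_1$, so the gaps form a locally finite family in $(0,\infty)$. Moreover $\zeta_1=\zeta_2$ at both ends of any gap; for an end at $0$ or $\infty$ this is \eqref{eq:ends}.

\subsection{Proof of part (a)}

For $z\notin\supp m$ put
\begin{equation}\label{eq:K}
K(z)=-\int\frac{x\,dm(x)}{|z-x|^2}=\frac{(1-t)p}{|z+p|^2}-\int\frac{x\,dm_1(x)}{|z-x|^2}.
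\end{equation}
Then $\Im\zeta(z)=K(z)\Im z$, and $K=\zeta'$ at real points. As $K>0$ near $-p$, we have $-p\notin U$. Where the density of $m_1$ is positive, $\Im\zeta(x+i0)=-\pi x\,dm_1/dx<0$. Such points lie in $U$ and are dense in $\Sigma$. \qed

\subsection{Proof of part (b)}

Formula \eqref{eq:K} shows that $\partial_\theta K(\rho e^{i\theta})>0$ for $0<\theta<\pi$. So there is a unique $\alpha(\rho)\in[0,\pi]$ such that $K(\rho e^{i\theta})$ is negative for $0<\theta<\alpha(\rho)$ and positive for $\alpha(\rho)<\theta<\pi$. The function $\alpha$ is continuous on $(0,\infty)$, it is smooth where $0<\alpha<\pi$, and
\begin{equation}\label{eq:polar}
U=\overline{\{\rho e^{i\theta}:\rho>0,\ |\theta|<\alpha(\rho)\}}.
\end{equation}
Put $\gamma(\rho)=\rho e^{i\alpha(\rho)}$. The circle $|z|=\rho$ can meet $\partial U$ only at $\gamma(\rho)$ and its conjugate. Hence $\partial U$ has zero area.

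From the identities
\[
\zeta(z)=\int\frac{|z|^2\,dm(x)}{|z-x|^2}+zK(z),\qquad
1-\zeta(z)=\int\frac{x^2\,dm(x)}{|z-x|^2}+\bar zK(z)
\]
we see that
\begin{equation}\label{eq:01}
0<\zeta(z)<1\qquad\text{whenever } z\ne0 \text{ and } zK(z)\in[0,\infty).
\end{equation}
If $z=\gamma(\rho)$ is not real, then $K(z)=0$, and so $\lambda=\zeta(z)=\zeta(\bar z)\in(0,1)$. The roots of the quadratic \eqref{eq:curve} are then $z$ and $\bar z$, and \eqref{eq:vieta} gives
\begin{equation}\label{eq:schwarz}
\zeta(\gamma(\rho))=\kappa(\rho)\qquad\text{if }\gamma(\rho)\notin\R.
\end{equation}
This proves part (b). \qed

\subsection{Proof of part (c)}

In polar coordinates,
\begin{equation}\label{eq:grad}
\partial_\theta H=\Im\zeta=K\rho\sin\theta,\qquad \rho\,\partial_\rho H=\kappa(\rho)-\Re\zeta .
\end{equation}
So the minimum of $H$ on $|z|=\rho$ is $h(\rho):=H(\gamma(\rho))$. This is a continuous function of $\rho$, since $\gamma$ avoids $-p$. By \eqref{eq:schwarz}, $h'(\rho)=0$ when $\gamma(\rho)$ is not real. The next lemma handles the stretches where $\gamma$ runs along the real axis.

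\begin{lemma}\label{lem:key}
Let $\Lambda$ be $(-\infty,-p)$, $(-p,0)$ or a gap, and let
\[
J=\{x\in\Lambda: x\zeta'(x)>0\}.
\]
Then $\zeta'$ has at most two zeros in $\Lambda$. If $J$ is not empty, it is an open interval with at least one endpoint $e\in\R\setminus\{0\}$, and for every such endpoint
\[
H(y)\ge H(e)\qquad\text{for all } y\in J.
\]
In particular, if $J$ has two such endpoints, $H$ takes the same value at both.
\end{lemma}

\begin{proof}
\emph{Step 1: each $y\in J$ has a partner $y^*$.} Suppose first that $\Lambda\subset(-\infty,0)$. The function
\[
(x+p)^2\zeta'(x)=(1-t)p-\int s\Big(\frac{x+p}{s-x}\Big)^2dm_1(s)
\]
is positive at $-p$ and strictly decreases as $x\in\Lambda$ moves away from $-p$. So it has at most one zero $e$, and a nonempty $J$ is the part of $\Lambda$ beyond $e$. In that case $\zeta$ has a strict extremum at $e$, and it is monotone and unbounded between $e$ and $-p$. Thus each $y\in J$ has a unique partner $y^*$ between $e$ and $-p$ with $\zeta(y^*)=\zeta(y)$. We put $\Gamma=\Lambda$ and $(\hat\zeta,\hat u)=(\zeta,u)$.

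Now let $\Lambda$ be a gap. Form a circle $\Gamma$ by joining two copies of $\overline\Lambda\subset[0,\infty]$ at their ends. Put $(\hat\zeta,\hat u)=(\zeta_1,u)$ on the first copy and $(\hat\zeta,\hat u)=(\zeta_2,u+D_1)$ on the second. Then $\hat\zeta$ is continuous on $\Gamma$. By \eqref{eq:EL}, $\hat u$ is continuous away from $0$ and $\infty$.

By Proposition \ref{prop:curve}, $\hat\zeta$ takes each value at most twice. (An end at $0$ has $\lambda=0$ and accounts for the root $z=0$. An end at $\infty$ has $\lambda=1$, where the degree drops.) So $\Gamma$ consists of one arc on which $\hat\zeta$ strictly increases and one on which it strictly decreases. Traverse the first copy to the right and the second to the left. Since
\[
\zeta_2'(x)=\int\frac{|s|\,d(m_1+m_2)(s)}{(x-s)^2}>0,\qquad x\in\Lambda,
\]
the arc of increase is an interval $[y_-,y_+]$ in the first copy. As $\zeta-\lambda$ has no triple zero, $\zeta'$ can vanish only at $y_\pm$. Hence $J=(y_-,y_+)$, and $J\ne(0,\infty)$ because $\Lambda\ne(0,\infty)$. For $y\in J$ let $y^*$ be the point of the other arc with $\hat\zeta(y^*)=\zeta(y)$.

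In both cases $y\mapsto y^*$ is continuous and injective, and $y^*\to e$ as $y\to e$. Also
\begin{equation}\label{eq:hat}
\hat u\ge u,\qquad d\hat u=\hat\zeta\,d\log|x|\quad\text{along }\Gamma,
\end{equation}
because $xu'=\zeta_1$ and, in a gap, $xD_1'=\zeta_2-\zeta_1$.

\medskip
\emph{Step 2: a conserved quantity.} Let $y\in J$ and $\lambda=\zeta(y)$. By \eqref{eq:01}, $0<\lambda<1$. So $y^*$ lies over a finite nonzero number $\tilde y\in\overline\Lambda$, and $y,\tilde y$ are the two roots of the quadratic. (If $\tilde y=y$, then $\zeta_1(y)=\zeta_2(y)=\lambda$ and the root is double.) With $w=\sqrt{y\tilde y}$, \eqref{eq:vieta} reads $\lambda=\kappa(w)$. In particular $\tilde y$ depends smoothly on $y$. Consider the continuous function
\[
T(y)=u(y)+\hat u(y^*)-2Q(w).
\]
Except at the at most two points where $y^*$ changes copies, \eqref{eq:hat} gives
\[
dT=\lambda\,d\log|y|+\lambda\,d\log|\tilde y|-2\kappa(w)\,d\log w=0 .
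\]
Thus $T$ is constant on $J$. Letting $y\to e$, we find $T=-2H(e)$.

\medskip
\emph{Step 3: two tangent lines.} The function $u(x)-\lambda\log|x|$ has a strict local minimum at $y$, since $\zeta(y)=\lambda$ and $y\zeta'(y)>0$. It has no critical point strictly between $y$ and $\tilde y$, as that would be a third root. Therefore
\[
\hat u(y^*)\ge u(\tilde y)\ge u(y)+\lambda\log(\tilde y/y).
\]
Since $Q$ is convex in $\log\rho$ and has slope $\lambda$ at $w$, we also have
\[
2Q(w)\le 2Q(|y|)+\lambda\log(\tilde y/y).
\]
Together these give $-2H(e)=T(y)\ge2u(y)-2Q(|y|)=-2H(y)$.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $N$ consist of the positive zeros of $R_1$ and the zeros of $\zeta'$ in the intervals $\Lambda$. It has no accumulation point in $\R\setminus\{0\}$.

If $x$ lies in one of the intervals $J$, then $xK(x)>0$, so $\gamma(|x|)=x$. The intervals $|J|=\{|x|:x\in J\}$ are therefore disjoint, and they form a locally finite family in $(0,\infty)$. By continuity $h(|e|)=H(e)$ at the endpoints $e$ in the lemma.

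Conversely, suppose $x=\gamma(\rho)$ is real. Then $x\neq-p$, and $x$ is not a point where $m_1$ has positive density, by the proof of part (a). So either $x$ is a positive zero of $R_1$, or $x$ lies in some $\Lambda$ and $xK(x)\ge0$. Thus $x$ belongs to $N$ or to some $J$.

Now replace $h$ on each $|J|$ by its endpoint value. By Lemma \ref{lem:key} the resulting function is well defined, continuous, and at most $h$. Its derivative vanishes off the discrete set $\{|x|:x\in N\}$, so it is a constant $h_0$. Hence $H\ge h_0$ on $\C$, and $h=h_0$ outside the intervals $|J|$.

By \eqref{eq:polar}, the open annulus over an interval $|J|$ does not meet $\partial U$. So $H(z)=h(|z|)=h_0$ for $z\in\partial U\setminus\{0\}$, and $\partial U\cap\R\subset N\cup\{0\}$. Finally, $\partial U$ has no isolated points, because $U$ is the closure of an open set. So if $0\in\partial U$, then $H(0)=h_0$ by continuity.
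\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Proof of parts (a), (c) and (d)}\label{sec:glue}

The measure $\mu^*$ has the same mass as $\mu_1$, namely $1$. Let $\mu$ be $\mu^*$ or $\mu_\Omega$, and let $\mu'$ be its image under $z\mapsto1/z$. The density of $\mu'$ obeys the same bound as that of $\mu$, so both potentials are continuous, and
\begin{equation}\label{eq:infty}
U^\mu(z)+\|\mu\|\log|z|=U^{\mu'}(1/z)-U^{\mu'}(0)\to0\qquad(z\to\infty).
\end{equation}

Let $E$ be $t$ times the left side of \eqref{eq:c}. With $h_0=\min H$, put
\begin{align*}
G(z)&=\frac{H(z^n)-h_0}n\\
&=tU^{\mu^*}(z)-\frac{1-t}n\log|z^n+p|+\frac12\log(1+|z|^2)-\frac{h_0}n .
\end{align*}
By Theorem \ref{thm:U}(c), $G\ge0$ on $\C$ and $G=0$ on $\partial\Omega$. Define $W=0$ on $\Omega$ and $W=G$ elsewhere. We claim that $E-W$ is constant.

By Theorem \ref{thm:U}(a), $\Omega$ contains $\supp\mu^*$ and none of the fixed charges. So $E-W$ extends continuously to $\C$, and off $\partial\Omega$ the function $W$ has the same Laplacian as $E$, namely
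\begin{equation}\label{eq:lap}
\Delta E=\frac{2\cdot\mathbf 1_{\C\setminus\Omega}}{(1+|z|^2)^2}-\frac{2\pi(1-t)}n\sum_{s^n=-p}\delta_s .
\end{equation}
The set $X=\{z\in\partial\Omega:z^n\in\R\}$ is closed and countable. Near a point of $\partial\Omega\setminus X$ the function $G$ is smooth, and both $G$ and $\nabla G$ vanish on $\partial\Omega$, since $G$ is minimal there. Hence $W$ is $C^1$ with Lipschitz gradient near such a point, and $\Delta W$ is a bounded function there. As $\partial\Omega$ has zero area, $E-W$ is harmonic in $\C\setminus X$.

Closed countable sets are removable for locally bounded harmonic functions \cite[Section 3.6]{Ra}, so $E-W$ is harmonic in $\C$. By \eqref{eq:infty},
\[
E(z)-W(z)=t(1-\|\mu_\Omega\|)\log|z|+O(1)\qquad(z\to\infty).
\]
By Liouville's theorem $E-W$ is a constant, which we call $tc_1$. It follows that $\|\mu_\Omega\|=1$, which proves (a). With $tc_2=tc_1-h_0/n$, it also follows that
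\[
E=tc_1+\mathbf 1_{\C\setminus\Omega}\,G,\qquad
t\big(U^{\mu_\Omega}-U^{\mu^*}\big)=tc_2-\mathbf 1_\Omega\,G .
\]
Since $G\ge0$, these are the relations in (c) and (d). Both left sides tend to $0$ at infinity by \eqref{eq:infty}. Hence $c_1=0$ if $\Omega$ is unbounded, and $c_2=0$ if $\Omega$ is bounded. \qed

\subsection{Proof of part (b)}

We use the theorem of de la Vall\'ee Poussin (\cite[Theorem IV.4.5]{ST}; see also \cite{So}) in the following form. \emph{If $A\le C$ are finite subharmonic functions in a plane domain, then on the set $\{A=C\}$ the Riesz measure of $C$ dominates that of $A$.}

Let $s<t$, indicate the parameter by a subscript, and put $\nu_j=m_{j,t}-m_{j,s}$. Each $\nu_j$ has total mass $\tau=t-s$. Write $\nu_j=\nu_j^+-\nu_j^-$ for the Jordan decomposition, and let $\eta_j=\|\nu_j^-\|$. Then $\eta_0=\eta_n=0$.

Fix $1\le j\le r$. We have $D_{j,t}-D_{j,s}=A-B$, where
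\[
A=L^{\nu_{j-1}^++\nu_{j+1}^++2\nu_j^-},\qquad
B=L^{\nu_{j-1}^-+\nu_{j+1}^-+2\nu_j^+}+\ell_{j,t}-\ell_{j,s}.
\]
These functions are subharmonic in $\C$, and finite off $-\Delta_j$ by \eqref{eq:density}. Both have Riesz mass
\[
M=2\tau+\eta_{j-1}+2\eta_j+\eta_{j+1}.
\]
So $C=\max(A,B)$ is at most $M\log|z|+O(1)$ at infinity, and by Jensen's formula its Riesz mass is at most $M$.

By \eqref{eq:EL}, $C=A$ on $\supp m_{j,s}\setminus\{0\}$, which carries $\nu_j^-$. Likewise $C=B$ on $\supp m_{j,t}\setminus\{0\}$, which carries $\nu_j^+$. The Riesz measure of $C$ thus dominates each of the mutually singular measures $2\nu_j^-$ and $2\nu_j^+$, and hence their sum. This gives $2\tau+4\eta_j\le M$, that is,
\[
2\eta_j\le\eta_{j-1}+\eta_{j+1}.
\]
A nonnegative convex sequence that vanishes at both ends is zero. Therefore every $t\mu_j$ increases with $t$, and so does $t\mu^*$. By \eqref{eq:K}, $K$ decreases with $t$. Consequently $U$, $\Omega$ and $t\mu_\Omega$ increase. \qed

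\medskip
This completes the proof of the main theorem.

\section{Proof of Theorem \ref{thm:phases}}\label{sec:phases}

For $j\ge2$ the measure $\sigma_j$ is positive. Half its balayage onto $\Delta_j$ satisfies \eqref{eq:EL} with equality, so by strict convexity it equals $m_j$. Thus, as noted in \cite{CK2},
\[
\frac{dm_j}{dx}=\frac1{2\pi\sqrt{|x|}}\int\frac{\sqrt{|y|}}{|x-y|}\,d\sigma_j(y)>0,\qquad 2\le j\le r .
\]
In particular $\int|x|\,dm_2=\int|x|^{-1}dm_2=\infty$.

\subsection{Proof of part (a)}

With the positive measure $d\omega=|x|\,d(2m_1+m_2)$ we have
\[
g(z):=\zeta_2(z)-\zeta_1(z)=\frac{(1-t)p}{z+p}-\int\frac{d\omega(x)}{z-x}.
\]
Call $y>0$ \emph{special} if $\int(y-x)^{-2}d\omega(x)\le(1-t)p/(y+p)^2$ and $g(y)=0$. There is at most one special point. Indeed, for two of them $g(y)=g(y')$ would give
\[
\int\frac{d\omega(x)}{(y-x)(y'-x)}=\frac{(1-t)p}{(y+p)(y'+p)},
\]
contradicting the strict Cauchy--Schwarz inequality. (This fact is familiar from the Krein--Langer theory of generalized Nevanlinna functions.)

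Every gap contains a special point. There $g=xD_1'$, and $D_1\ge0$ vanishes at the ends that lie in $(0,\infty)$. If the gap reaches $\infty$, then $xg(x)\to-\infty$ there, since $\int|x|\,dm_2=\infty$. If it reaches $0$, then $g(x)/x\to+\infty$ there, since $\int|x|^{-1}dm_2=\infty$. So $D_1$ has an interior maximum, where $g=0$ and $g'\le0$. This point is special. Hence there is at most one gap.

A zero $y>0$ of $R_1=g^2$ of order at least $3$ is also special. Indeed, $g$ and the density \eqref{eq:density} are then $O(|z-y|^{3/2})$, so the integrals converge at $y$ and $g(y)=g'(y)=0$. At $x_1$ and $x_2$ the order of $R_1$ is odd. It must be $1$, because the special point lies in the gap. This gives the square root behavior.

Inside $\Sigma$ the zeros of $R_1$ have even order. So $g$ continues analytically from above, and the density $\Im g(x+i0)/(2\pi x)$ of $m_1$ is real analytic. Since it is nonnegative, an interior zero of it is a zero of $R_1$ of order at least $4$. There is thus at most one such zero, and none if there is a gap. \qed

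\subsection{Proof of part (b)}

We adapt \cite[Section 4.1]{CK2}. Let $0\in\Sigma$. Near $0$ all the densities are positive, so $\zeta_j$ and $\zeta_{j+1}$ continue each other across $\Delta_j$. The $n$ branches form a single cycle, and $\zeta$ is a power series in $(-z)^{1/n}$ with real coefficients. Let $c(-z)^{k/n}$ be its leading term; $k\geq1$ by \eqref{eq:ends}.

Taking $\lambda=0$ in \eqref{eq:curve}, we see that $0$ is a root of the quadratic of multiplicity $k$. So $k\le2<n$, which forces $F_1(x)\to-\infty$ as $x\uparrow0$. Hence $c>0$. Since $\zeta(x)\to-\infty$ as $x\downarrow-p$, the function $\zeta$ has a zero in $(-p,0)$. That zero is the other root, so $k=1$, and Stieltjes inversion gives the behavior at $0$.

The chordal isometry $x\mapsto1/x$ exchanges the problems for $q$ and $1/q$. This gives the behavior at $\infty$. \qed

\subsection{Proof of part (c)}

If $0\in\Sigma$, then $\int x^{-1}dm_1=\infty$ by part (b). So $K(-\rho)<0$ for small $\rho$, and $U$ contains a neighborhood of $0$. Similarly, if $\Sigma$ is unbounded, then $\int x\,dm_1=\infty$ and $U$ contains a neighborhood of $\infty$.

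If instead a gap reaches $0$ or $\infty$, then so does its interval $J$, and $U$ omits a neighborhood of that point. To see this, note that $\hat\zeta$ attains its extreme values only at the ends of $J$. These values lie in $[0,1]$ by \eqref{eq:01}, while $\hat\zeta$ is $0$ at $0$ and $1$ at $\infty$.

Suppose now that $q<1$ and $\Sigma=[x_2,\infty)$. Then $W^*(z)=W(1/\bar z)$ vanishes near $0$. The closed unit disk contains no fixed charge, so $W-W^*$ is upper semicontinuous on it, and it vanishes on the unit circle. Where it is positive we are outside $\Omega$, and \eqref{eq:lap} gives $\Delta W=2(1+|z|^2)^{-2}\ge\Delta W^*$. By the maximum principle $W\le W^*$ in the disk. So $W=0$ near $0$. This contradicts \eqref{eq:lap}, because $0\notin\Omega$. \qed

\subsection{Proof of part (d)}

In all three cases $0\in\Sigma$. By Step 1 of Lemma \ref{lem:key}, the set $\{\alpha<\pi\}$ is an interval $(\rho_1,\rho_2)$. By the previous subsection $\rho_1>0$, and $\rho_2=\infty$ exactly when $\Sigma$ is bounded. Let $J$ be the interval belonging to the gap, with $J=\emptyset$ if there is no gap. It too is unbounded exactly when $\Sigma$ is bounded.

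In the gap, $\alpha$ vanishes only on $\overline J$. Since $\Sigma\subset U$, \eqref{eq:polar} gives
\[
\C\setminus U=\{\rho e^{i\theta}:\rho_1<\rho<\rho_2,\ \alpha(\rho)<\theta<2\pi-\alpha(\rho)\}\cup J .
\]
The first set is a simply connected domain, and $J$, if present, joins two of its sides. For $\rho\notin J$ the circle $|z|=\rho$ meets $U$ in a connected set containing $\rho$. So the components of $U$ correspond to those of $[0,\infty)\setminus J$. The three descriptions follow.

Finally, every real point of $\partial U$ is a limit of non-real ones. The identity in Theorem \ref{thm:U}(b) extends to these points by continuity. \qed

\begin{thebibliography}{99}

\bibitem{BB} F. Balogh and M. Bertola, Regularity of a vector potential problem and its spectral curve, J. Approx. Theory 161 (2009), 353--370.

\bibitem{BDSW} J.S. Brauchart, P.D. Dragnev, E.B. Saff and R.S. Womersley, Logarithmic and Riesz equilibrium for multiple sources on the sphere: the exceptional case, in: Contemporary Computational Mathematics, Springer, 2018, 179--203.

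\bibitem{BS} H. Brezis and W.A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{BFKL} S.-S. Byun, P.J. Forrester, A.B.J. Kuijlaars and S. Lahiry, Orthogonal polynomials in the spherical ensemble with two insertions, arXiv:2503.15732.

\bibitem{CK1} J.G. Criado del Rey and A.B.J. Kuijlaars, An equilibrium problem on the sphere with two equal charges, arXiv:1907.04801.

\bibitem{CK2} J.G. Criado del Rey and A.B.J. Kuijlaars, A vector equilibrium problem for symmetrically located point charges on a sphere, Constr. Approx. 55 (2022), 775--827. Numbering refers to arXiv:2008.01017.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K.T-R McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, J. Approx. Theory 95 (1998), 388--475.

\bibitem{HK} A. Hardy and A.B.J. Kuijlaars, Weakly admissible vector equilibrium problems, J. Approx. Theory 164 (2012), 854--868.

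\bibitem{HM} H. Hedenmalm and N. Makarov, Coulomb gas ensembles and Laplacian growth, Proc. London Math. Soc. 106 (2013), 859--907.

\bibitem{KKL} M. Kieburg, A.B.J. Kuijlaars and S. Lahiry, Orthogonal polynomials in the normal matrix model with two insertions, arXiv:2408.12952.

\bibitem{LD} A.R. Legg and P.D. Dragnev, Logarithmic equilibrium on the sphere in the presence of multiple point charges, Constr. Approx. 54 (2021), 237--257.

\bibitem{MS} A. Mart\'inez-Finkelshtein and G.L.F. Silva, Critical measures for vector energy: global structure of trajectories of quadratic differentials, Adv. Math. 302 (2016), 1137--1232.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{ST} E.B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.

\bibitem{So} M. Sodin, Hahn decomposition for the Riesz charge of $\delta$-subharmonic functions, Math. Scand. 83 (1998), 277--282.

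\end{thebibliography}

\end{document}
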